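\documentclass[10pt]{article}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}
\newcommand{\io}{\int_\Omega}
\newcommand{\hb}{\widehat\beta}
\newcommand{\calW}{\mathcal{W}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\av}[2]{\langle #1\rangle_{#2}}
\newcommand{\aav}[2]{\langle\!\langle #1\rangle\!\rangle_{#2}}
\DeclareMathOperator{\dive}{div}

\begin{document}
\title{Global well-posedness of Fr\'emond's full model for constrained phase transitions in three and higher dimensions}
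\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider Fr\'emond's model for phase transitions with microscopic movements, with Fourier's law, constant specific heat, and all quadratic terms kept in the heat equation. The phase variable is confined to an interval by an obstacle or a logarithmic potential. We prove existence and uniqueness of global strong solutions for data of arbitrary size in every dimension $d\ge3$. The result requires one explicit inequality between the material constants. It holds for the usual normalized system, and it holds for all values of the other constants if the dimensionless latent heat is at most $4.98$. The proof rests on testing the heat equation by a negative power of the temperature, multiplied by a suitable function of the phase.
\end{abstract}

\section{Introduction}

In Fr\'emond's theory of phase transitions \cite{BFL00,Fre02}, the power of microscopic forces enters the balance of energy. The resulting model is thermodynamically consistent at all temperatures, but its heat equation contains terms that are quadratic in the temperature and in the rate of the transition. One speaks of the \emph{full} model when none of these terms is dropped or linearized. In this paper we show that the full model with a constrained phase variable is globally well posed in three and more space dimensions, in an explicit range of the material constants.

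Global strong solutions are known in one dimension, by the work of Luterotti and Stefanelli \cite{LS02}; see \cite{LSS02} for irreversible transitions. Eleuteri, Rocca, and Schimperna \cite{ERS16} treated two dimensions with a conductivity that grows like a power of the temperature. In three dimensions, Feireisl, Petzeltov\'a, and Rocca \cite{FPR09} solved the problem for a superquadratic conductivity. For Fourier's law they obtained weak solutions, in which the heat equation is replaced by an entropy inequality and a relation for the total energy. Lasarzik, Rocca, and Schimperna \cite{LRS22} proved weak-strong uniqueness for solutions of this kind, and recorded global well-posedness as an open problem; see also \cite{BCJV12} for a closely related model. To our knowledge, for $d=3$ and Fourier's law, no potential has been treated so far for large data. The same obstruction occurs in three-dimensional Kelvin-Voigt thermoviscoelasticity with constant coefficients, where Winkler \cite{Win26} recently constructed generalized solutions with a defect measure.

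\paragraph{The PDE system.}
In dimensionless variables the model reads
\begin{subequations}\label{PDE}
\begin{alignat}{2}
\label{eq:theta}
&\dot\theta+\theta\dot\chi-k\Delta\theta=|\dot\chi|^2+f &\qquad&\text{in }(0,T)\times\Om\,,\\
\label{eq:chi}
&\dot\chi-\Delta\chi+\xi+\pi(\chi)=\theta\,,\qquad \xi\in\partial\hb(\chi) &&\text{in }(0,T)\times\Om\,,\\
\label{eq:bc}
&\partial_\nu\theta=\partial_\nu\chi=0 &&\text{on }(0,T)\times\partial\Om\,.
\end{alignat}
\end{subequations}
Here $\Om\subset\R^d$ is bounded, $\theta$ is the absolute temperature, $\chi$ is the phase variable, $f$ is a heat source, and $k>0$ is constant. The function $\pi$ is Lipschitz. The convex function $\hb$ is finite exactly on an interval $[0,\ell]$. In Fr\'emond's formulation $\hb$ is the indicator function of this interval, which expresses that $\chi/\ell$ is a volume fraction.

\paragraph{Well-posedness result.}
Theorem \ref{thm:main} asserts that \eqref{PDE} has a unique strong solution on every time interval, with no restriction on the size of the data or on $d$, provided that
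\begin{equation}\label{ell}
\ell<\ell_*(k):=4\sqrt2\,\log\big(1+\sqrt2\big)+2\pi\sqrt{2k}\,.
\end{equation}
Numerically, $\ell_*(k)\approx4.986+8.886\sqrt k$. The system is usually studied with all coefficients equal to one and with $\chi\in[0,1]$ or $\chi\in[-1,1]$. This corresponds to $k=1$ and $\ell\in\{1,2\}$, whereas $\ell_*(1)>13.8$.

The difficulty is one of scaling. The leading part of \eqref{PDE} is invariant under
\[
(\theta,\chi)\mapsto\big(r^2\theta(r^2t,rx),\,\chi(r^2t,rx)\big)\,,
\]
and this map multiplies the energy $\int(\theta+\frac12|\nabla\chi|^2)\dd x$ by $r^{2-d}$. For $d\ge3$ the energy is therefore supercritical. Moreover, the balances of energy and entropy give no $L^1$-bound for the dissipation $|\dot\chi|^2$, or even for the energy flux $\dot\chi\nabla\chi$.

\paragraph{The concave test.}
We start from the estimate on which Lazzaroni, Rossi, Thomas, and Toader base their analysis of a thermo-viscoelastic damage model \cite[Section 3.3]{LRTT18}. They take it from \cite{FPR09,RR15}, and it is related to the $L^1$-theory of Boccardo and Gallou\"et \cite{BG89}. The heat equation is tested by $\theta^{\alpha-1}$ with $0<\alpha<1$. By concavity, diffusion and dissipation then appear with the same sign, and the term at the \emph{final} time is bounded by the energy. What remains is a term of size $\theta^{\alpha+1}$, which in those papers is absorbed thanks to the growth of the conductivity. With Fourier's law the diffusion only controls $\theta^{\alpha+2/d}$, so this step fails. We proceed in three stages.

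First, we multiply the test function by a weight $g(\chi)$, and we add \eqref{eq:chi} tested by $\theta^\alpha\mu(\chi)g(\chi)$. If $\mu$ solves a certain ODE, the term $\theta^{\alpha+1}$ is compensated and all leading terms combine into positive quadratic forms. Functionals of this product type are used in chemotaxis, with convex powers by Tao \cite{Tao11} and with concave ones by Lankeit and Winkler \cite{LW17}.

Second, the resulting dissipation contains $\theta^{\alpha-1}|\dot\chi|^2+\theta^\alpha|\nabla\chi|^2$. For $\alpha>\frac12$ it dominates the flux $\dot\chi\nabla\chi$ at high temperatures, with a small factor. Condition \eqref{ell} is what allows us to choose $\alpha>\frac12$. The local energy balance can then be closed at every scale.

Third, we iterate over scales, in the spirit of the $\eps$-regularity theory of Caffarelli, Kohn, and Nirenberg \cite{CKN82}. Since $\chi$ is bounded, $|\nabla\chi|^2$ has a bounded heat potential, and so \emph{every} point has a scale at which the iteration can start. This use of the potential is classical for elliptic and parabolic systems with quadratic growth \cite{HW75,GS81}. We also mention that regularity in all dimensions was recently proved by Shi, Wang, and Yang \cite{SWY26} for the chemotaxis-consumption system, which likewise has one bounded component.

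\paragraph{Some remarks on condition \eqref{ell} and on the scope of the result.}
In physical variables, Fr\'emond's system for the temperature $\vartheta$ and the volume fraction $\varphi$ is
\[
c_{\mathrm V}\dot\vartheta+\tfrac{L}{\vartheta_c}\vartheta\dot\varphi-\kappa\Delta\vartheta=a_1|\dot\varphi|^2\,,\qquad
a_1\dot\varphi-a_2\Delta\varphi+\partial I_{[0,1]}(\varphi)\ni\tfrac{L}{\vartheta_c}(\vartheta-\vartheta_c)\,.
\]
Here $c_{\mathrm V}$ is the specific heat, $L$ the latent heat, $\vartheta_c$ the transition temperature, $\kappa$ the conductivity, and $a_1,a_2>0$. Take $a_2t/a_1$ as the new time, and set $\chi=\ell\varphi$ and $\theta=c_{\mathrm V}\ell^2\vartheta/a_2$. This gives \eqref{PDE} with
\[
\ell=\frac{L}{c_{\mathrm V}\vartheta_c}\,,\qquad k=\frac{\kappa a_1}{c_{\mathrm V}a_2}\,.
\]
Thus \eqref{ell} holds for all $\kappa,a_1,a_2$ as soon as $L\le4.98\,c_{\mathrm V}\vartheta_c$. For the melting of ice, $\ell$ is about $0.3$ or $0.6$, according to whether the specific heat of water or of ice is used.

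We do not know whether \eqref{ell} is necessary. Our theorem does not cover irreversible transitions. It also does not cover potentials that are finite on all of $\R$, such as the quartic double well, for which we only obtain the regularity criterion of Remark \ref{rmk:regular}.

\paragraph{Plan of the paper.}
Section \ref{s:2} contains the hypotheses and the main theorem. In Section \ref{s:3} we solve a truncated system. Section \ref{s:4} is the core of the paper and provides an a priori bound on the temperature. In Section \ref{s:5} we remove the truncation and prove uniqueness.

\section{Setup and main result}\label{s:2}

\noindent{\bf Notation: }
We write $Q_t:=(0,t)\times\Om$, we let $W^{2,p}_{\mathrm N}(\Om)$ be the space of $v\in W^{2,p}(\Om)$ with $\partial_\nu v=0$ on $\partial\Om$, and we set
\[
\calW_p(t):=W^{1,p}(0,t;L^p(\Om))\cap L^p(0,t;W^{2,p}_{\mathrm N}(\Om))\,.
\]
The Neumann heat semigroup is denoted by $P_\tau$, and its kernel by $G(\tau,x,y)$. Unless stated otherwise, $c$ and $C$ are positive constants that depend only on the data listed in Section \ref{s:ass}. Further dependences are shown by subscripts.

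\subsection{Assumptions}\label{s:ass}

\paragraph{Assumptions on the domain.}
We fix $T>0$ and suppose that
\begin{equation}\label{ass-dom}
\Om\subset\R^d,\ d\ge3,\ \text{ is a bounded connected open set with smooth boundary.}
\end{equation}

\paragraph{Assumptions on the potential.}
The constants $k,\ell>0$ satisfy \eqref{ell}, and
\begin{subequations}\label{ass-pot}
\begin{align}
&\hb\colon\R\to[0,\infty]\ \text{ is convex, finite and continuous on $[0,\ell]$, and equal to $\infty$ elsewhere,}\\
&\pi\colon[0,\ell]\to\R\ \text{ is Lipschitz continuous.}
\end{align}
\end{subequations}
We put $\beta:=\partial\hb$ and $W:=\hb+\widehat\pi$, where $\widehat\pi\ge0$ is a primitive of $\pi$ on $[0,\ell]$. Then $0\le W\le C$ on $[0,\ell]$. By convexity,
\begin{equation}\label{subgrad}
\xi\,(s'-s)\le\hb(s')-\hb(s)\le C\qquad\text{for all }s,s'\in[0,\ell]\text{ and }\xi\in\beta(s)\,.
\end{equation}

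\begin{rmk}[Examples]\label{rmk:ex}
Conditions \eqref{ass-pot} are met by $\hb=I_{[0,\ell]}$ and, up to an additive constant, by the logarithmic potential $\hb(s)=s\log s+(\ell-s)\log(\ell-s)$. The function $\pi$ accounts for the transition temperature and for the concave part of a double well. Any other interval of length $\ell$ reduces to $[0,\ell]$ by a translation of $\chi$.
\end{rmk}

\paragraph{Assumptions on the initial data and on the source.}
We require that
\begin{subequations}\label{ass-data}
\begin{align}
&\theta_0,\chi_0\in W^{2,\infty}_{\mathrm N}(\Om)\,,\qquad \theta_0\ge\theta_*>0\,,\qquad
\xi_0\in\beta(\chi_0)\ \text{ a.e.\ for some }\xi_0\in L^\infty(\Om)\,,\\
&f\in L^\infty(Q_T)\,,\qquad f\ge0\,.
\end{align}
\end{subequations}

\subsection{Strong formulation and main result}

\begin{defin}[Strong solution]\label{def:sol}
Let $0<S\le T$. A \emph{strong solution} of \eqref{PDE} on $[0,S]$ is a triple $(\theta,\chi,\xi)$ with
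\[
\theta,\chi\in\calW_p(S)\ \text{ for all }p<\infty\,,\qquad \xi\in L^\infty(Q_S)\,,\qquad\theta\ge0\,,
\]
which satisfies \eqref{eq:theta}--\eqref{eq:chi} a.e.\ in $Q_S$, together with $\theta(0)=\theta_0$ and $\chi(0)=\chi_0$.
\end{defin}

\begin{rmk}[Local energy balance]
For a strong solution, $\theta$, $\chi$, and their spatial gradients are continuous on $\overline{Q_S}$, and $0\le\chi\le\ell$. The chain rule $\partial_t\hb(\chi)=\xi\dot\chi$ and \eqref{eq:chi} give $|\dot\chi|^2-\theta\dot\chi=\dot\chi\Delta\chi-\partial_tW(\chi)$. Hence the energy density $E:=\theta+\frac12|\nabla\chi|^2+W(\chi)$ satisfies
\begin{equation}\label{energy}
\ddt\io E\phi\dd x=\io\Big(E\dot\phi-\big(k\nabla\theta+\dot\chi\nabla\chi\big)\cdot\nabla\phi+f\phi\Big)\dd x
\end{equation}
for smooth $\phi$, and by density for all $\phi\in H^1(Q_S)$. The choice $\phi=1$ yields
\begin{equation}\label{total}
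\sup_{t\in[0,S]}\io E(t)\dd x\le C\,.
\end{equation}
\end{rmk}

\begin{thm}[Global well-posedness]\label{thm:main}
Assume \eqref{ell}, \eqref{ass-dom}, \eqref{ass-pot}, and \eqref{ass-data}. Then system \eqref{PDE} has a strong solution on $[0,T]$. Every strong solution on an interval $[0,S]\subset[0,T]$ is a restriction of it. Moreover,
\begin{equation}\label{pos}
\theta(t,x)\ge\Big(\frac1{\theta_*}+\frac t4\Big)^{-1}\qquad\text{for all }(t,x)\in\overline{Q_T}\,.
\end{equation}
\end{thm}

The proof occupies Sections \ref{s:3}--\ref{s:5}.

\begin{rmk}[Classical solutions]
For the logarithmic potential, the boundedness of $\xi$ means that $\chi$ stays in a compact subset of $(0,\ell)$. If $\pi$ and $f$ are smooth, Schauder theory, applied in turn to \eqref{eq:chi} and \eqref{eq:theta}, then shows that the solution is smooth in $(0,T]\times\overline\Om$.
\end{rmk}

\begin{rmk}[Regular potentials]\label{rmk:regular}
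Replace $\xi+\pi(\chi)$ in \eqref{eq:chi} by $W'(\chi)$, with $W\in \mathrm C^2(\R)$. Consider a solution that is strong on $[0,S]$ for all $S<T$, and suppose that $\chi$ stays in a compact interval of length less than $\ell_*(k)$. Then it solves the obstacle problem on that interval, with $\pi=W'$ and $\xi=0$. By Theorem \ref{thm:main} it remains strong up to time $T$. So a singularity cannot form unless the oscillation of $\chi$ over $Q_T$ is at least $\ell_*(k)$.
\end{rmk}

\subsection{Tools from the linear theory}

We use maximal regularity for the Neumann problem, see \cite[Chapter IV]{LSU68}. Let $2\le p<\infty$ and $t\le T$, and let $F\in L^p(Q_t)$ and $v_0\in W^{2,p}_{\mathrm N}(\Om)$. Then the solution of $\dot v-k\Delta v=F$, $v(0)=v_0$, satisfies
\begin{equation}\label{maxreg}
\|v\|_{\calW_p(t)}\le C_p\big(\|v_0\|_{W^{2,p}(\Om)}+\|F\|_{L^p(Q_t)}\big)\,,
\end{equation}
and the same holds with $1$ in place of $k$. If $p>d+2$, the right-hand side also bounds a H\"older norm of $v$ and of $\nabla v$. The constants do not depend on $t$, as one sees by extending $F$ by zero to $Q_T$.

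We also use the Gaussian bounds for the Neumann kernel, see \cite{EI70}, \cite[Chapter 5]{Tan97} for the upper ones and \cite[Chapter 3]{GSC11} for the lower one. For $0<\tau\le1+k$ and $x,y\in\overline\Om$,
\begin{subequations}\label{gauss}
\begin{align}
\label{gauss-up}
G+\sqrt\tau\,|\nabla_xG|+\tau\,|\Delta_xG|&\le C\tau^{-d/2}e^{-c|x-y|^2/\tau}\,,\\
\label{gauss-low}
G&\ge c\,\tau^{-d/2}e^{-C|x-y|^2/\tau}\,.
\end{align}
\end{subequations}
Finally, if $h(t)=P_tv$ with $v\in L^\infty(\Om)$, then
\begin{equation}\label{grad-comm}
|\nabla h(t)|^2\le C\,P_{t-s}\big(|\nabla h(s)|^2\big)\qquad\text{for }0<s<t\le1\,.
\end{equation}
We recall the standard argument. The Neumann condition implies $\partial_\nu|\nabla h|^2\le C_0|\nabla h|^2$ on $\partial\Om$, with $C_0$ depending on the curvature. Choose $\varrho\in \mathrm C^2(\overline\Om;[1,2])$ with $\partial_\nu\varrho\le-C_0\varrho$. Then $z:=\varrho|\nabla h|^2$ satisfies $\partial_\nu z\le0$ and
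\[
\dot z-\Delta z=-2\varrho|\nabla^2h|^2-4\nabla\varrho\cdot\nabla^2h\,\nabla h-|\nabla h|^2\Delta\varrho\le Cz\,,
\]
so \eqref{grad-comm} follows by comparison.

\section{Approximation by truncation}\label{s:3}

From now on the hypotheses of Theorem \ref{thm:main} are in force.

\subsection{The flow rule with given temperature}

\begin{lemma}\label{l:flow}
Let $S\le T$ and $w\in L^\infty(Q_S)$. There is exactly one pair $(\chi,\xi)\in\calW_2(S)\times L^2(Q_S)$ such that
\[
\dot\chi-\Delta\chi+\xi+\pi(\chi)=w\,,\qquad\xi\in\beta(\chi)\,,\qquad\chi(0)=\chi_0\,.
\]
It satisfies $\|\xi\|_{L^\infty(Q_S)}\le C+\|w\|_{L^\infty(Q_S)}$ and
\begin{equation}\label{flow-Lp}
\|\chi\|_{\calW_p(S)}\le C_p\big(1+\|w\|_{L^p(Q_S)}\big)\qquad\text{for }2\le p<\infty\,.
\end{equation}
If $\chi_1,\chi_2$ correspond to $w_1,w_2$ and $\widetilde\chi:=\chi_1-\chi_2$, then for all $t\le S$
\begin{equation}\label{flow-cont}
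\|\widetilde\chi\|_{V_t}^2:=\sup_{s\le t}\|\widetilde\chi(s)\|_{L^2(\Om)}^2+\|\nabla\widetilde\chi\|_{L^2(Q_t)}^2
\le C\int_0^t\!\!\io\big(|w_1-w_2|+|\widetilde\chi|\big)|\widetilde\chi|\dd x\dd s\,.
\end{equation}
\end{lemma}

\begin{proof}
Test the difference of two equations by $\widetilde\chi$ and use that $\beta$ is monotone. This gives \eqref{flow-cont} and uniqueness.

For existence, extend $\pi$ to a bounded Lipschitz function on $\R$, and let $\chi_\eps$ solve the problem with $\beta$ replaced by its Yosida approximation $\beta_\eps$, see \cite{Bre73}. The function $\beta_\eps$ is Lipschitz, nondecreasing, and onto $\R$, and $|\beta_\eps(\chi_0)|\le|\xi_0|$. Let $N:=\|\xi_0\|_\infty+\|w\|_\infty+\|\pi\|_\infty$. Let $s_+$ be the largest solution of $\beta_\eps=N$ and $s_-$ the smallest solution of $\beta_\eps=-N$. Testing by $(\chi_\eps-s_+)^+$ and by $(s_--\chi_\eps)^+$ shows that $s_-\le\chi_\eps\le s_+$, so $|\beta_\eps(\chi_\eps)|\le N$.

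Next, test by $|\beta_\eps(\chi_\eps)|^{p-2}\beta_\eps(\chi_\eps)$. The primitive of $|\beta_\eps|^{p-2}\beta_\eps$ that vanishes at a minimum point of $\hb$ is nonnegative, and its value at $\chi_0$ is at most $\ell\|\xi_0\|_\infty^{p-1}$. Therefore
\[
\|\beta_\eps(\chi_\eps)\|_{L^p(Q_S)}\le C_p\big(1+\|w\|_{L^p(Q_S)}\big)\,,
\]
and \eqref{maxreg} gives \eqref{flow-Lp} for $\chi_\eps$. Along a subsequence, $\chi_\eps\to\chi$ uniformly and weakly in each $\calW_p(S)$, and $\beta_\eps(\chi_\eps)\to\xi$ weakly$^*$ in $L^\infty(Q_S)$. Since $\beta$ is maximal monotone, $\xi\in\beta(\chi)$.
\end{proof}

\subsection{The truncated system}

For $M>0$ let $\calT_M(s):=\min\{s^+,M\}$. We consider
\begin{equation}\label{trunc}
\dot\theta-k\Delta\theta=|\dot\chi|^2-\calT_M(\theta)\dot\chi+f\,,\qquad
\dot\chi-\Delta\chi+\xi+\pi(\chi)=\calT_M(\theta)\,,\qquad\xi\in\beta(\chi)\,.
\end{equation}

\begin{prop}[Approximate solutions]\label{p:trunc}
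System \eqref{trunc} with initial data $(\theta_0,\chi_0)$ has a solution such that $\theta,\chi\in\calW_p(T)$ for all $p<\infty$, $\xi\in L^\infty(Q_T)$, and \eqref{pos} holds.
\end{prop}

\begin{proof}
{\bf Existence: }
Given $\bar\theta\in\mathrm C^0(\overline{Q_T})$, let $\chi$ be provided by Lemma \ref{l:flow} with $w=\calT_M(\bar\theta)$. Let $\theta=\mathcal S(\bar\theta)$ solve the Neumann problem $\dot\theta-k\Delta\theta=|\dot\chi|^2-w\dot\chi+f$, $\theta(0)=\theta_0$. By \eqref{flow-Lp} and \eqref{maxreg}, the range of $\mathcal S$ is bounded in every $\calW_p(T)$. It is thus relatively compact in $\mathrm C^0(\overline{Q_T})$.

To see that $\mathcal S$ is continuous, let $\bar\theta_n\to\bar\theta$ uniformly. By \eqref{flow-Lp} and \eqref{flow-cont}, $\chi_n\to\chi$ weakly in every $\calW_p(T)$, and $\chi_n,\nabla\chi_n$ converge uniformly. We may then pass to the limit on the right-hand side of
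\[
\int_0^T\!\!\io|\dot\chi_n|^2\dd x\dd t=\int_0^T\!\!\io w_n\dot\chi_n\dd x\dd t-\bigg[\io\Big(\tfrac12|\nabla\chi_n|^2+W(\chi_n)\Big)\dd x\bigg]_{t=0}^{t=T}\,.
\]
The same equality holds for $\chi$. Hence $\dot\chi_n\to\dot\chi$ strongly in $L^2(Q_T)$ and, by interpolation, in every $L^p(Q_T)$. Now \eqref{maxreg} gives $\mathcal S(\bar\theta_n)\to\mathcal S(\bar\theta)$, and Schauder's theorem provides a fixed point.

{\bf Positivity of the temperature, ad \eqref{pos}: }
We argue by comparison as in \cite{FPR09,LRTT18}. Young's inequality gives $\dot\theta-k\Delta\theta\ge-\frac14(\theta^+)^2$, while the right-hand side $y(t)$ of \eqref{pos} solves $\dot y=-\frac14y^2$. So $(\partial_t-k\Delta)(y-\theta)\le0$ on $\{\theta<y\}$. Testing by $(y-\theta)^+$ we obtain $\theta\ge y$.
\end{proof}

\section{A priori estimates}\label{s:4}

In this section $(\theta,\chi,\xi)$ is a strong solution of the original system \eqref{PDE} on some interval $[0,S]$. No constant will depend on $S$ or on the solution.

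\subsection{The weights}

We first construct the functions of the phase that enter the concave test. This is the only place where \eqref{ell} is used.

\begin{lemma}[Weights in the phase variable]\label{l:weights}
There are $\alpha\in(\frac12,1)$, $a\in(0,1)$, $\delta>0$, and $\mu,g\in\mathrm C^1([0,\ell])$ with the following properties. We have $g\ge1$ and $0\le\mu(s)\le C(\ell-s)$. Moreover, with
\[
H:=1+\mu-2a\sqrt\mu\,,\qquad\Gamma:=\frac{\alpha^2(kH+\mu)^2}{4k(1-\alpha)}\,,
\]
it holds that
\begin{equation}\label{ode}
g'=\alpha Hg\,,\qquad(\mu g)'=-(\Gamma+\delta)\,g\,.
\end{equation}
\end{lemma}

\begin{proof}
For the moment regard $\mu\in[0,1]$ as an independent variable, and put $R_{\alpha,a}(\mu):=\alpha\mu H+\Gamma$. For $\alpha=\frac12$ and $a=1$ we have $H=(1-\sqrt\mu)^2$ and
\[
8k\,R_{1/2,1}(\mu)=k^2H^2+6k\mu H+\mu^2>0\qquad\text{on }[0,1]\,.
\]
The substitution $\sqrt\mu=\sqrt k\,z/(1+\sqrt k\,z)$ gives
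\[
\int_0^1\frac{\mathrm d\mu}{R_{1/2,1}(\mu)}=16\int_0^\infty\frac{z+\sqrt k\,z^2}{z^4+6z^2+1}\dd z
=16\bigg(\frac{\log(1+\sqrt2)}{2\sqrt2}+\frac{\pi\sqrt k}{4\sqrt2}\bigg)=\ell_*(k)\,.
\]
By \eqref{ell} and continuity, we can fix $\alpha\in(\frac12,1)$, $a\in(0,1)$, and $\delta>0$ with $\int_0^1(R_{\alpha,a}+\delta)^{-1}\dd\mu>\ell$. Define $\mu(s)$ and $g(s)$ by
\[
\int_0^{\mu(s)}\frac{\mathrm dz}{R_{\alpha,a}(z)+\delta}=\ell-s\,,\qquad g(s):=\exp\Big(\alpha\int_0^sH\dd s'\Big)\,.
\]
Then $\mu(\ell)=0$ and $\mu'=-(\alpha\mu H+\Gamma+\delta)$. Since $H>0$, all the assertions follow.
\end{proof}

To avoid a separate treatment of small times, we extend the solution to $t\in[-1,0)$ by $(\theta_0,\chi_0,\xi_0)$. For these times we set $f:=-k\Delta\theta_0$ and $b:=\xi_0-\Delta\chi_0-\theta_0$, while $b:=-\pi(\chi)$ for $t>0$. Then \eqref{eq:theta}, \eqref{energy}, and \eqref{total} hold on $(-1,S)$, and so does
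\begin{equation}\label{eq:chi-b}
\dot\chi-\Delta\chi=\theta+b-\xi\,,\qquad\xi\in\beta(\chi)\,,\qquad|b|+|f|\le C\,.
\end{equation}
The sign of $f$ plays no role in this section.

Fix any point $(t_0,x_0)\in[0,S]\times\overline\Om$. All constants will be independent of it. For $0<r\le1$ let
\[
I_r:=[t_0-r^2,t_0]\,,\qquad\omega_r(x):=e^{-|x-x_0|/r}\,,\qquad\eta_r:=P_{r^2}\omega_r\,.
\]
We have $e^{-|x-y|/r}\omega_r(y)\le\omega_r(x)$ for all $x,y$, and $|\Om\cap\{|y-x|<r\}|\ge cr^d$ for $x\in\overline\Om$. Hence \eqref{gauss} yields
\begin{equation}\label{eta}
c\,\omega_r\le\eta_r\le C\omega_r\,,\qquad r|\nabla\eta_r|+r^2|\Delta\eta_r|\le C\eta_r\,,\qquad\partial_\nu\eta_r=0\ \text{ on }\partial\Om\,.
\end{equation}
We use the abbreviations
\[
\av vr:=r^{-d}\io v\,\omega_r\dd x\,,\qquad\aav vr:=\int_{I_r}\av{v(t)}r\dd t\,.
\]
The two quantities to be estimated are
\begin{equation*}
A(r):=r^2\sup_{t\in I_r}\av{1+\theta(t)+|\nabla\chi(t)|^2}r\,,\qquad B(r):=\aav{|\nabla\chi|^2}r\,.
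\end{equation*}
Note that $B(r)\le\aav{1+\theta+|\nabla\chi|^2}r\le A(r)$. At scale $r$ we also write
\[
\Theta:=1+r^2\theta\,,\qquad\calD_r:=r^2\Theta^{\alpha-1}|\dot\chi|^2+\Theta^\alpha|\nabla\chi|^2+\Theta^{\alpha-2}|\nabla\Theta|^2\,.
\]

\subsection{Estimates at a fixed scale}

\begin{prop}[Local estimates]\label{p:local}
There exist $C_1>0$ and $\lambda>0$ such that, for all $r\in(0,1]$, $\sigma\in(0,\frac14]$, and $\eps>0$,
\begin{subequations}
\begin{align}
\label{est-D}
\aav{\calD_r}r&\le CA(r)\,,\\
\label{est-A}
A(\sigma r)&\le C_1\sigma^2A(r)+C_\sigma\big(B(r)+r^2\big)\,,\\
\label{est-B}
B(\sigma r)&\le C_1\sigma^2B(r)+\eps A(r)+C_{\sigma,\eps}\big(A(r)^{1+\lambda}+r^2\big)\,.
\end{align}
Furthermore,
\begin{equation}\label{est-G}
\int_{t_0-1}^{t_0}\io G(t_0-t,x_0,x)\,|\nabla\chi(t,x)|^2\dd x\dd t\le C\,.
\end{equation}
\end{subequations}
\end{prop}

\begin{proof}
{\bf First a priori estimate, ad \eqref{est-D}: }
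Write $\eta=\eta_r$ and $\Psi:=(\Theta^\alpha-1)/\alpha$. The functions $g,\mu,H,\Gamma$ are evaluated at $\chi$ and are bounded. Since $\Theta\ge1$,
\begin{equation}\label{elem}
0\le\Theta^\alpha-1\le\Theta^\alpha-\Theta^{\alpha-1}=r^2\theta\,\Theta^{\alpha-1}\le r^2\theta\,.
\end{equation}
By \eqref{eq:theta},
\[
\dot\Theta=k\Delta\Theta+r^2|\dot\chi|^2-(\Theta-1)\dot\chi+r^2f\,.
\]
We test this by $\Theta^{\alpha-1}g\eta$, and use that $\partial_t(\Psi g)=g\,\Theta^{\alpha-1}\dot\Theta+gH(\Theta^\alpha-1)\dot\chi$ by \eqref{ode}. We then add the identity
\[
0=\io(\Theta^\alpha-1)\,\mu g\eta\,\big(\theta+b-\xi-\dot\chi+\Delta\chi\big)\dd x\,,
\]
which comes from \eqref{eq:chi-b}. Integrating both Laplacians by parts and using \eqref{ode}, we find
\begin{equation}\label{key}
\ddt\io\Psi g\eta\dd x=\io(J_1+J_2+J_3)\,g\eta\dd x+J_4\,,
\end{equation}
where
\begin{align*}
J_1&:=r^2\Theta^{\alpha-1}|\dot\chi|^2+\big[(H-\mu)(\Theta^\alpha-1)-\Theta^{\alpha-1}(\Theta-1)\big]\dot\chi+\mu(\Theta^\alpha-1)\theta\,,\\
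J_2&:=k(1-\alpha)\Theta^{\alpha-2}|\nabla\Theta|^2-\alpha(kH+\mu)\Theta^{\alpha-1}\nabla\Theta\cdot\nabla\chi+(\Gamma+\delta)(\Theta^\alpha-1)|\nabla\chi|^2\,,\\
J_3&:=r^2\Theta^{\alpha-1}f+\mu(\Theta^\alpha-1)(b-\xi)\,,\\
J_4&:=-\io g\,\big(k\nabla\Psi+\mu(\Theta^\alpha-1)\nabla\chi\big)\cdot\nabla\eta\dd x\,.
\end{align*}

Since $H-\mu=1-2a\sqrt\mu$, the square bracket in $J_1$ equals $-(1-\Theta^{\alpha-1})-2a\sqrt\mu\,(\Theta^\alpha-1)$. By \eqref{elem} we have $(\Theta^\alpha-1)^2\le r^2\Theta^{\alpha-1}\cdot(\Theta^\alpha-1)\theta$, and so
\[
2\sqrt\mu\,(\Theta^\alpha-1)|\dot\chi|\le r^2\Theta^{\alpha-1}|\dot\chi|^2+\mu(\Theta^\alpha-1)\theta\,.
\]
Also, $\Theta^{1-\alpha}(1-\Theta^{\alpha-1})^2\le\Theta^{1-\alpha}-1\le r^2\theta$. With Young's inequality we conclude that
\[
J_1\ge(1-a)r^2\Theta^{\alpha-1}|\dot\chi|^2-(1-\Theta^{\alpha-1})|\dot\chi|\ge\tfrac{1-a}2\,r^2\Theta^{\alpha-1}|\dot\chi|^2-C\theta\,.
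\]
The definition of $\Gamma$ allows us to complete the square in $J_2$:
\begin{align*}
J_2&=k(1-\alpha)\Theta^\alpha\Big|\frac{\nabla\Theta}\Theta-\frac{\alpha(kH+\mu)}{2k(1-\alpha)}\nabla\chi\Big|^2+\delta\,\Theta^\alpha|\nabla\chi|^2-(\Gamma+\delta)|\nabla\chi|^2\\
&\ge c\,\big(\Theta^{\alpha-2}|\nabla\Theta|^2+\Theta^\alpha|\nabla\chi|^2\big)-C|\nabla\chi|^2\,.
\end{align*}
Where $\xi\ge0$, Lemma \ref{l:weights} and \eqref{subgrad} give $\mu\xi\le C(\ell-\chi)\xi\le C$. Hence $J_3\ge-C(1+\theta)$ everywhere, by \eqref{elem}. In $J_4$ we integrate by parts once more. By \eqref{eta} and \eqref{elem}, for every $\eps>0$,
\begin{align*}
|J_4|&=\Big|\io g\,\big(k\Psi\Delta\eta+(kH-\mu)(\Theta^\alpha-1)\nabla\chi\cdot\nabla\eta\big)\dd x\Big|\\
&\le C\io\Big(\theta+\frac{\Theta^\alpha-1}r|\nabla\chi|\Big)\eta\dd x\le\io\big(\eps\,\Theta^\alpha|\nabla\chi|^2+C_\eps\theta\big)\eta\dd x\,.
\end{align*}
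The last step uses $(\Theta^\alpha-1)^2\Theta^{-\alpha}\le r^2\theta$. For $\eps$ small, \eqref{key} becomes
\[
c\io\calD_r\,\eta\dd x\le\ddt\io\Psi g\eta\dd x+C\io\big(1+\theta+|\nabla\chi|^2\big)\eta\dd x\,.
\]
We integrate over $I_r$ and divide by $r^d$. As $0\le\Psi g\le Cr^2\theta$, this proves \eqref{est-D}.

{\bf Second a priori estimate, ad \eqref{est-A}: }
Because $1-\alpha<\alpha$, for every $\eps>0$ we have
\[
r|\dot\chi||\nabla\chi|\le\eps r^2\Theta^{\alpha-1}|\dot\chi|^2+\tfrac1{4\eps}\Theta^{1-\alpha}|\nabla\chi|^2\le\eps\,\calD_r+C_\eps|\nabla\chi|^2\,.
\]
By \eqref{est-D}, and after renaming $\eps$, the energy flux satisfies
\begin{equation}\label{flux}
r\,\aav{|\dot\chi||\nabla\chi|}r\le\eps A(r)+C_\eps B(r)\,.
\end{equation}
Let $\rho:=\sigma r$, $t_1:=t_0-r^2$, and $t\in I_\rho$. For $s\in[t_1,t]$ set
\[
\phi(s):=\rho^{-d}P_\tau\omega_\rho\,,\qquad\tau:=\rho^2+k(t-s)\in[\rho^2,(1+k)r^2]\,.
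\]
For such $\tau$ we have $e^{-c|x-y|^2/\tau}\le Ce^{-|x-y|/r}$. Moreover, $\omega_\rho\le\omega_r\,\omega_{2\rho}$. Thus \eqref{gauss-up} gives
\[
\phi+\sqrt\tau\,|\nabla\phi|+\tau|\Delta\phi|\le C\tau^{-d/2}\,\omega_r\;\rho^{-d}\!\io\omega_{2\rho}\dd y\le C\tau^{-d/2}\,\omega_r\,,
\]
with $C$ independent of $\sigma$. At $s=t_1$ we have $\tau\ge kr^2/2$, so $\phi(t_1)\le Cr^{-d}\omega_r$. At $s=t$ we have $\phi(t)=\rho^{-d}\eta_\rho$. Since $\dot\phi=-k\Delta\phi$ and $\partial_\nu\phi=0$, the balance \eqref{energy} reduces to
\[
\io E(t)\phi(t)\dd x=\io E(t_1)\phi(t_1)\dd x+\int_{t_1}^t\!\io\Big(\big(\tfrac12|\nabla\chi|^2+W(\chi)\big)\dot\phi-\dot\chi\nabla\chi\cdot\nabla\phi+f\phi\Big)\dd x\dd s\,.
\]
Multiply by $\rho^2$, use $\tau\ge\rho^2$ in the last integral, and take the supremum over $t\in I_\rho$. The result is
\[
A(\sigma r)\le C\sigma^2A(r)+C\sigma^{-d}\big(B(r)+r^2+r\,\aav{|\dot\chi||\nabla\chi|}r\big)\,.
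\]
Now \eqref{flux} with $\eps=\sigma^{d+2}$ yields \eqref{est-A}.

{\bf Third a priori estimate, ad \eqref{est-B}: }
Write $\omega=\omega_r$. On $I_r$ we split $\chi=h+\zeta$, with $h(t):=P_{t-t_1}\chi(t_1)$. Then $0\le h\le\ell$, $|\zeta|\le\ell$, and $\zeta(t_1)=0$. Testing $\dot\zeta-\Delta\zeta=\dot\chi-\Delta\chi$ by $\zeta\omega^2$ and using $|\nabla\omega|\le\omega/r$, we get
\begin{equation}\label{zeta}
\frac12\ddt\io\zeta^2\omega^2\dd x+\frac34\io|\nabla\zeta|^2\omega^2\dd x\le\frac C{r^2}\io\zeta^2\omega^2\dd x+J_5+J_6\,.
\end{equation}
Here, with a parameter $K\ge2$ and $\psi:=\min\{1,K/\Theta\}$,
\[
J_5:=\io(1-\psi)(\dot\chi-\Delta\chi)\,\zeta\omega^2\dd x\,,\qquad J_6:=\io\psi\,(\theta+b-\xi)\,\zeta\omega^2\dd x\,.
\]
The constants below do not depend on $K$.

In $J_5$ we integrate the Laplacian by parts. Both $1-\psi$ and $\nabla\psi$ vanish a.e.\ outside $\{\Theta>K\}$, and $|\nabla\psi|\le|\nabla\Theta|/\Theta$. Therefore
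\[
J_5\le\frac14\io|\nabla\zeta|^2\omega^2\dd x+C\int_{\{\Theta>K\}}\Big(|\dot\chi|+|\nabla\chi|^2+\frac{|\nabla\Theta|^2}{\Theta^2}+\frac1{r^2}\Big)\omega^2\dd x\,.
\]
On $\{\Theta>K\}$ we have $Kr^{-2}\le r^{-2}\Theta\le2\theta$ and $2\Theta^{\alpha/2}|\dot\chi|\le r^2\Theta^{\alpha-1}|\dot\chi|^2+r^{-2}\Theta$. It follows that
\[
J_5\le\frac14\io|\nabla\zeta|^2\omega^2\dd x+CK^{-\alpha/2}\io(\calD_r+\theta)\,\omega\dd x\,.
\]

To estimate $J_6$, fix $q\in(2,\frac{2d}{d-2})$ with conjugate exponent $q'<2$, and set $\lambda:=2/q'-1>0$. Let $\|\cdot\|_q$ denote the $L^q$-norm with respect to the measure $r^{-d}\dd x$ on $\Om$. Since $r\le1$, the Gagliardo-Nirenberg inequality gives
\[
\|\zeta\omega\|_q\le C\big(r\|\omega\nabla\zeta\|_2+\|\zeta\omega\|_2\big)\,.
\]
The function $v:=r^2\psi\theta$ satisfies $0\le v\le\min\{r^2\theta,K\}$, so that $\|v\omega\|_{q'}^{q'}\le KA(r)$. Furthermore, $-\xi\zeta=\xi(h-\chi)\le C$ by \eqref{subgrad}. Hence
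\[
r^{-d}J_6\le r^{-2}\|v\omega\|_{q'}\|\zeta\omega\|_q+C\le\tfrac14\|\omega\nabla\zeta\|_2^2+Cr^{-2}\|\zeta\omega\|_2^2+Cr^{-2}\big(KA(r)\big)^{1+\lambda}+C\,.
\]
We insert both bounds into \eqref{zeta} and apply Gronwall's lemma on $I_r$, which has length $r^2$. By \eqref{est-D},
\begin{equation}\label{Z}
Z:=r^{-d}\int_{I_r}\!\io|\nabla\zeta|^2\omega^2\dd x\dd t\le C\Big(K^{-\alpha/2}A(r)+\big(KA(r)\big)^{1+\lambda}+r^2\Big)\,.
\end{equation}

It remains to treat $h$. Let $t\in I_{\sigma r}$ and $s\in(t_1,t_1+r^2/2)$, so that $r^2/4\le t-s\le r^2$. By \eqref{grad-comm} and \eqref{gauss-up},
\[
|\nabla h(t,x)|^2\le Cr^{-d}\io e^{-2|x-y|/r}|\nabla h(s,y)|^2\dd y\le C\omega(x)^{-2}\,r^{-d}\io|\nabla h(s)|^2\omega^2\dd y\,.
\]
Averaging in $s$ gives $|\nabla h(t)|^2\le Cr^{-2}\omega^{-2}(B(r)+Z)$. Since $\sigma\le\frac14$, we have $\omega_{\sigma r}\le\omega^2\,\omega_{2\sigma r}$. We conclude that
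\[
B(\sigma r)\le2\aav{|\nabla h|^2}{\sigma r}+2\aav{|\nabla\zeta|^2}{\sigma r}\le C\sigma^2\big(B(r)+Z\big)+2\sigma^{-d}Z\,.
\]
Estimate \eqref{est-B} follows from \eqref{Z}, with $K$ large depending on $\sigma$ and $\eps$.

{\bf Fourth a priori estimate, ad \eqref{est-G}: }
The function $u:=(\ell-\chi)^2$ takes values in $[0,\ell^2]$ and satisfies the Neumann condition. By \eqref{eq:chi-b}, \eqref{subgrad}, and $\theta\ge0$,
\[
\dot u-\Delta u+2|\nabla\chi|^2=2(\ell-\chi)(\xi-\theta-b)\le C\,.
\]
Duhamel's formula on $[t_0-1,t_0]$, evaluated at $(t_0,x_0)$, gives \eqref{est-G}.
\end{proof}

\subsection{Decay of the local energy}

The next result improves on the rate $\tau^{-1}$ that corresponds to the scaling of the system.

\begin{prop}[Subcritical bound]\label{p:morrey}
There exist $\gamma\in(0,1)$ and $C_*>0$, depending only on the data, such that
\begin{equation}\label{morrey}
\|P_\tau\theta(t)\|_{L^\infty(\Om)}\le C_*\,\tau^{\gamma/2-1}\qquad\text{for all }t\in[0,S]\text{ and }\tau\in(0,1]\,.
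\end{equation}
\end{prop}

\begin{proof}
Fix $\sigma\in(0,\frac14]$ with $C_1\sigma^2\le\frac14$. For $j\ge0$ put $r_j:=\sigma^j$, $A_j:=A(r_j)$, and $B_j:=B(r_j)$.

{\bf Step $1$, boundedness: }
By \eqref{est-A} there is $C_2>0$ such that
\begin{equation}\label{rec-A}
A_{j+1}\le\tfrac14A_j+C_2\big(B_j+r_j^2\big)\,.
\end{equation}
Test the inequality $\dot u-\Delta u+2|\nabla\chi|^2\le C$ from the previous proof by $\eta_r$, and integrate over $I_r$. By \eqref{eta} this gives $B(r)\le C$ for all $r\le1$. Since $A_0\le C$ by \eqref{total}, it follows from \eqref{rec-A} that $A_j\le C$ for all $j$.

{\bf Step $2$, $B_j$ is small for most $j$: }
We claim that for each $\eps>0$ there is $N_\eps\in\N$, depending only on $\eps$ and the data, such that
\begin{equation}\label{count}
\#\{j\ge1\colon B_j>\eps\}\le N_\eps\,.
\end{equation}
Let $m\in\N$. We divide the domain of integration $I_{r_j}\times\Om$ of $B_j$ into three parts. The part where $t>t_0-r_{j+m}^2$ contributes at most $\sigma^{2m}A_j$. Where $|x-x_0|>mr_j$ we have $\omega_{r_j}\le e^{-m/2}\omega_{r_{j-1}}$, so this part contributes at most $e^{-m/2}\sigma^{-d}B_{j-1}$. On the rest, \eqref{gauss-low} gives $r_j^{-d}\le C_m\,G(t_0-t,x_0,x)$. By Step 1,
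\[
B_j\le C\big(\sigma^{2m}+e^{-m/2}\big)+C_m\int_{t_0-r_j^2}^{t_0-r_{j+m}^2}\!\!\io G(t_0-t,x_0,x)\,|\nabla\chi|^2\dd x\dd t\,.
\]
Choose $m$ so that the first term is at most $\eps/2$. Almost every $t$ belongs to at most $m$ of the time intervals above. By \eqref{est-G}, the sum over $j$ of the second terms is therefore at most $CmC_m$. This proves \eqref{count}.

{\bf Step $3$, iteration: }
Let $X_j:=A_j+4C_2B_j$. Combining \eqref{rec-A} with \eqref{est-B} for $\eps=1/(32C_2)$, we obtain
\[
X_{j+1}\le\tfrac38A_j+2C_2B_j+C_3\big(A_j^{1+\lambda}+r_j^2\big)
\]
for some $C_3>0$. Choose $\delta_0>0$ with $C_3\delta_0^\lambda\le\frac18$. Then
\begin{equation}\label{rec-X}
X_j\le\delta_0\qquad\Longrightarrow\qquad X_{j+1}\le\tfrac12X_j+C_3r_j^2\,.
\end{equation}
To start the iteration, let $\eps>0$ and $n\in\N$. Consider the $N_\eps+1$ disjoint blocks of indices $\{i,\dots,i+n\}$, where $i=l(n+1)$ and $l=1,\dots,N_\eps+1$. By \eqref{count}, $B_j\le\eps$ throughout one of them. At its last index $j_0$, \eqref{rec-A} and Step 1 give
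\[
X_{j_0}\le4^{-n}C+2C_2\big(\eps+\sigma^{2n}\big)+4C_2\eps\,.
\]
Fix $\eps$ and $n$, depending only on the data, such that the right-hand side is at most $\delta_0$ and $C_3\sigma^{2n}\le\delta_0/2$. The index $j_0$ may depend on $(t_0,x_0)$, but $n\le j_0\le(N_\eps+2)(n+1)$.

By induction, \eqref{rec-X} applies to all $j\ge j_0$. Since $r_j^2\le16^{-j}$, it yields $2^{j+1}X_{j+1}\le2^jX_j+2C_38^{-j}$. Together with Step 1 for $j<j_0$, this shows that
\[
A_j\le C2^{-j}=Cr_j^\gamma\quad\text{for all }j\ge0\,,\qquad\text{where }\gamma:=\frac{\log2}{\log(1/\sigma)}\,.
\]
Finally, if $r_{j+1}^2<\tau\le r_j^2$, then \eqref{gauss-up} gives
\[
\big(P_\tau\theta(t_0)\big)(x_0)\le C\av{\theta(t_0)}{r_j}\le Cr_j^{\gamma-2}\le C\tau^{\gamma/2-1}\,.
\]
As $(t_0,x_0)$ was arbitrary, \eqref{morrey} is proved.
\end{proof}

\subsection{Boundedness of the temperature}

We now combine \eqref{morrey} with maximal regularity. The splitting of $\theta$ by the heat semigroup at a level-dependent time is a known device for improved Sobolev inequalities, cf.\ \cite{Led03}.

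\begin{prop}[Uniform bound]\label{p:bound}
There exists $\theta^*>0$, depending only on the data, such that $\theta\le\theta^*$ in $Q_S$.
\end{prop}

\begin{proof}
Fix $p:=d+3$. We apply \eqref{maxreg} to \eqref{eq:theta}, and then \eqref{flow-Lp} with $w=\theta$ and exponent $2p$. This gives
\begin{equation}\label{boot}
\|\theta\|_{L^\infty(Q_S)}^p+\|\Delta\theta\|_{L^p(Q_S)}^p\le C\Big(1+\|\dot\chi\|_{L^{2p}(Q_S)}^{2p}+\|\theta\|_{L^{2p}(Q_S)}^{2p}\Big)\le C\Big(1+\|\theta\|_{L^{2p}(Q_S)}^{2p}\Big)\,.
\end{equation}
For $\Lambda\ge2C_*$ let $\tau:=(2C_*/\Lambda)^{2/(2-\gamma)}\le1$. Then $P_\tau\theta(t)\le\Lambda/2$ by \eqref{morrey}. For a.e.\ $t$ we have $\theta(t)\in W^{2,p}_{\mathrm N}(\Om)$, and hence $\|\theta(t)-P_\tau\theta(t)\|_{L^p(\Om)}\le\tau\|\Delta\theta(t)\|_{L^p(\Om)}$. By Chebyshev's inequality,
\[
\big|\{\theta>\Lambda\}\cap Q_S\big|\le\Big(\frac{2\tau}\Lambda\Big)^p\|\Delta\theta\|_{L^p(Q_S)}^p=C\Lambda^{-2p-\gamma'}\|\Delta\theta\|_{L^p(Q_S)}^p\,,\qquad\gamma':=\frac{p\gamma}{2-\gamma}>0\,.
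\]
Integrating over the levels, we find for every $\Lambda_0\ge2C_*$ that
\[
\|\theta\|_{L^{2p}(Q_S)}^{2p}\le\Lambda_0^{2p}\,|Q_T|+C\Lambda_0^{-\gamma'}\|\Delta\theta\|_{L^p(Q_S)}^p\,.
\]
Insert this into \eqref{boot}. If $\Lambda_0$ is large enough, depending only on the data, the last term is absorbed on the left-hand side.
\end{proof}

\section{Proof of the main result}\label{s:5}

\subsection{Removal of the truncation}

Let $M>\max\{\theta^*,\|\theta_0\|_{L^\infty(\Om)}\}$, and let $(\theta,\chi,\xi)$ be the solution from Proposition \ref{p:trunc}. The function $\theta$ is continuous and positive, so there is a largest $S\in(0,T]$ such that $\theta\le M$ on $\overline{Q_S}$. On $Q_S$ we have $\calT_M(\theta)=\theta$, which means that $(\theta,\chi,\xi)$ is a strong solution of \eqref{PDE} on $[0,S]$. Proposition \ref{p:bound} gives $\theta\le\theta^*<M$ on $\overline{Q_S}$. By continuity and maximality, $S=T$. This proves the existence statement of Theorem \ref{thm:main}, as well as \eqref{pos}.

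\subsection{Uniqueness}

Since $\beta$ may be multivalued, we have no Lipschitz estimate for $\dot\chi$ in terms of $\theta$. We therefore compare two temperatures through the energy balance. The following result completes the proof of Theorem \ref{thm:main}.

\begin{prop}[Uniqueness]
Any two strong solutions $(\theta_i,\chi_i,\xi_i)$, $i=1,2$, on $[0,S]$ coincide.
\end{prop}

\begin{proof}
In this proof $C$ may depend on the two solutions, but not on $t\in(0,S]$. Let $\widetilde\theta$, $\widetilde\chi$, and $\widetilde E$ denote the differences of temperatures, phases, and energy densities. We use the parabolic embedding
\[
\|v\|_{L^{2+4/d}(Q_t)}\le C\|v\|_{V_t}\,,
\]
see \cite[Chapter II]{LSU68}, where $\|\cdot\|_{V_t}$ is the norm in \eqref{flow-cont}. Let $\phi\in\calW_2(t)$ solve
\[
-\dot\phi-k\Delta\phi=\widetilde\theta\quad\text{in }Q_t\,,\qquad\phi(t)=0\,.
\]
Then $\|\phi\|_{\calW_2(t)}+\|\nabla\phi\|_{L^{2+4/d}(Q_t)}\le C\|\widetilde\theta\|_{L^2(Q_t)}$. Taking the difference of the two balances \eqref{energy} with this $\phi$, we obtain
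\begin{equation}\label{dual}
\|\widetilde\theta\|_{L^2(Q_t)}^2=\int_0^t\!\!\io\Big((\widetilde E-\widetilde\theta)\dot\phi-\dot\chi_2\nabla\widetilde\chi\cdot\nabla\phi-\partial_s\widetilde\chi\;\nabla\chi_1\cdot\nabla\phi\Big)\dd x\dd s\,.
\end{equation}
Since $\nabla\chi_i$ and $\xi_i$ are bounded, \eqref{subgrad} implies $|\widetilde E-\widetilde\theta|\le C(|\nabla\widetilde\chi|+|\widetilde\chi|)$. In the last term of \eqref{dual} we integrate by parts in time and then in space:
\[
\int_0^t\!\!\io\partial_s\widetilde\chi\;\nabla\chi_1\cdot\nabla\phi\dd x\dd s=\int_0^t\!\!\io\Big(\dot\chi_1\dive(\widetilde\chi\nabla\phi)+\dot\phi\,\dive(\widetilde\chi\nabla\chi_1)\Big)\dd x\dd s\,.
\]
There are no boundary terms, because $\widetilde\chi(0)=0$, $\phi(t)=0$, and $\partial_\nu\phi=\partial_\nu\chi_1=0$. The formula is justified by approximating $\chi_1$ and $\phi$ with functions that are smooth in time.

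Now $\dot\chi_i,\Delta\chi_1\in L^{d+2}(Q_S)$, and $\frac12+\frac1{2+4/d}+\frac1{d+2}=1$. By H\"older's inequality, the right-hand side of \eqref{dual} is at most $C\|\widetilde\chi\|_{V_t}\|\widetilde\theta\|_{L^2(Q_t)}$. Thus $\|\widetilde\theta\|_{L^2(Q_t)}\le C\|\widetilde\chi\|_{V_t}$. Inserting this into \eqref{flow-cont} and using Young's inequality, we arrive at
\[
\|\widetilde\chi(t)\|_{L^2(\Om)}^2\le\|\widetilde\chi\|_{V_t}^2\le C\int_0^t\|\widetilde\chi(s)\|_{L^2(\Om)}^2\dd s\,.
\]
Gronwall's lemma gives $\widetilde\chi=0$. Then $\widetilde\theta=0$, and $\xi_1=\xi_2$ by \eqref{eq:chi}.
\end{proof}

\end{document}
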